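\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=black,citecolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{open}{Open Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\Comp}{\mathsf{Comp}}
\newcommand{\Concat}{\mathsf{Concat}}
\newcommand{\Mean}{\mathsf{Mean}}
\newcommand{\Pigeon}{\mathsf{Pigeon}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\A}{\mathcal{A}}

\title{On Communication Complexity of Fixed Point Computation:\\ A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

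\begin{document}

\maketitle

\begin{abstract}
If two players each hold a Lipschitz function between cubes of dimension $O(n)$, and the composition of the two functions maps $[0,1]^n$ to itself, then Brouwer's theorem gives the composition a fixed point. Ganor, Karthik, and P\'alv\"olgyi showed that approximating one takes $2^{\Omega(n)}$ bits of randomized communication, in the Euclidean norm and in the max norm, even when the Lipschitz constants and the error are constants. Their proof combines a critical block sensitivity bound, a simulation theorem, known embeddings of paths into Brouwer functions, and Lipschitz extension theorems.

We give a short proof that uses none of these. It is a direct reduction from set disjointness, in which both players build their functions from one explicit formula. The same argument covers every $\ell_p$ norm and every Lipschitz constant greater than $1$.
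\end{abstract}

\section{Introduction}\label{sec:intro}

Brouwer's fixed point theorem lies behind many existence results in economics, and it says nothing about how a fixed point is to be found. When the function is determined by the private data of several parties, one may ask how much they need to tell each other.

Roughgarden and Weinstein \cite{RW16} posed this question for two players. Player $A$ holds a $\lambda_A$-Lipschitz function $f_A:[0,1]^n\to[0,1]^m$, player $B$ holds a $\lambda_B$-Lipschitz function $f_B:[0,1]^m\to[0,1]^n$, where $m=O(n)$, and they look for a point $\xi$ with $\|f_B(f_A(\xi))-\xi\|_p\le\eps$. Following Ganor, Karthik, and P\'alv\"olgyi \cite{GKP19}, we call this the \emph{Composition Brouwer problem} and write $\Comp_{p,n,\eps,\lambda_A,\lambda_B}$ for it. They also defined the \emph{Mean} and \emph{Concatenation} Brouwer problems, which we recall in Section~\ref{sec:problems}. All three problems are total, and for constant parameters exhaustive search over a net solves them with $2^{O(n)}$ bits. We write $\CC$ for randomized communication complexity.

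\subsection{Lower Bounds in the Total Regime}

The main theorem of \cite{GKP19} (Theorem 1.2 there) answers a question of \cite{RW16}. It states that $\CC(\Comp_{p,n,\eps,\lambda_A,\lambda_B})=2^{\Omega(n)}$ for $p\in\{2,\infty\}$ and some constants $\lambda_A,\lambda_B$ and $\eps>0$. We reprove it in the following slightly stronger form.

\begin{theorem}\label{thm:main}
For every $\lambda>1$ there is $\eps>0$ such that for all $p\in[1,\infty]$,
\[\CC(\Comp_{p,n,\eps,\lambda,\lambda})=2^{\Omega(n)}.\]
The constant in the exponent is absolute, and the hard instances have $m=2n$.
\end{theorem}

The proof also yields the bounds for the other two problems.

\begin{corollary}\label{cor:main}
With $\lambda,\eps,p$ as above, $\CC(\Mean_{p,n,\eps,\lambda,\lambda})=2^{\Omega(n)}$, and for even $n$ also $\CC(\Concat_{p,n,\eps,\lambda,\lambda})=2^{\Omega(n)}$.
\end{corollary}

The proof in \cite{GKP19} has four stages. It starts from a critical block sensitivity bound for End of a Line on a host graph of constant degree \cite{GR18}. This is lifted to communication by the simulation theorem of \cite{GP14}, which is itself a reduction from set disjointness. The lifted problem is embedded into a Brouwer function, using \cite{HPV89} for the max norm and \cite{R16,BR17} for the Euclidean norm. Finally, that function is factored as a composition with the help of the extension theorems of Whitney and Kirszbraun. The last two stages are the reason for the restriction to $p\in\{2,\infty\}$.

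Our proof has two steps. Apart from Hoeffding's inequality, the only result it takes on trust is the lower bound for set disjointness.
\begin{enumerate}
\item There are $N+1$ pigeons and $N$ holes, and each hole contains one pigeon. Each player knows the contents of some holes, and every hole is known to at least one of them. A one-paragraph reduction shows that naming the leftover pigeon takes $\Omega(N)$ bits.
\item Each player turns his or her own pigeon--hole pairs into a function in dimension $O(\log N)$, by adding one term per pair to a fixed public function. Every approximate fixed point of the mean of the two functions names the leftover pigeon.
\end{enumerate}
The gain comes from letting the hard instance be the \emph{union} of what the players know. A union of pairs becomes a sum of terms, and it does no harm if a term appears twice. So there are no gadgets to evaluate, no degrees to reduce, and no partial functions to extend.

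\subsection{Nash Equilibrium}

Babichenko and Rubinstein \cite{BR17} proved that finding an approximate Nash equilibrium of an $N\times N$ game, for some constant error, takes $N^{\Omega(1)}$ bits. In \cite[Appendix B]{GKP19} this is derived from the case $p=2$ of Theorem~\ref{thm:main} through the imitation game of \cite{RW16}, and \cite[Section 1.2]{GKP19} asks for a proof free of simulation theorems. Using our proof of Theorem~\ref{thm:main} in that derivation gives one.

\subsection{Related Works}

The closest work is \cite{GKP19}. We list below the other ideas on which we draw.

\medskip\noindent\textbf{Communication Complexity.}
Hiding a planted solution of a search problem by a random relabeling, in order to reduce from disjointness, is an idea of Raz and Wigderson \cite{RW92}. It was developed further in \cite{GP14,IR21}. Our first step is an instance of it, and is close in spirit to the observation of G\"o\"os and Rubinstein \cite{GR18} that an End of a Line instance with two paths can arise from instances with a unique solution in two ways. Hollender and Rubinstein \cite{HR23} study a version of End of a Line in which the graph is the \emph{intersection} of the players' edge sets. Their lower bound starts from a lifting theorem.

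\medskip\noindent\textbf{Query Complexity.}
Hirsch, Papadimitriou, and Vavasis \cite{HPV89} introduced the method of modifying a default displacement inside a tube around a path, with a special coordinate that is pushed one way on the path and the other way outside the tube. Rubinstein \cite{R16} encoded the vertices by an error correcting code, with separate blocks of coordinates for the two ends of an edge. We use both ideas, but none of the lemmas of these papers. In our layout consecutive tubes prescribe exactly the same displacement where they overlap, so the analysis of corners disappears.

\subsection{Organization of the Paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:problems} defines the three Brouwer problems and reduces our task to the Mean Brouwer problem. Sections~\ref{sec:pigeon} and~\ref{sec:lowerbound} carry out the two steps above.

\section{Preliminaries}\label{sec:prelim}

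As in \cite{GKP19}, norms are normalized: for $v\in\R^n$ we put $\|v\|_p=(\frac1n\sum_i|v_i|^p)^{1/p}$ and $\|v\|_\infty=\max_i|v_i|$. We fix $p\in[1,\infty]$ for the rest of the paper. The power mean inequality gives $\|v\|_1\le\|v\|_p$, and for $v,w\in\R^n$,
\begin{equation}\label{eq:norms}
\tfrac12\left(\|v\|_p+\|w\|_p\right)\le\|(v,w)\|_p\le\max\{\|v\|_p,\|w\|_p\}.
\end{equation}

Protocols may use public randomness and may err with probability $1/3$. Their cost is the number of bits sent in the worst case. It is enough for one of the players to know the output. We write $[N]=\{1,\dots,N\}$.

\begin{theorem}[Set disjointness \cite{KS92,Raz92}]\label{thm:disj}
If player $A$ gets $X\subseteq[N]$ and player $B$ gets $Y\subseteq[N]$, then deciding whether $X\cap Y=\emptyset$ has randomized communication complexity $\Omega(N)$.
\end{theorem}

We also need the usual greedy code.

\begin{proposition}\label{prop:code}
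For every $k\ge1$ there are $c_0,\dots,c_N\in\{-5,5\}^k$ with $N+1\ge e^{k/50}$ such that $\|c_i-c_j\|_p\ge4$ whenever $i\ne j$.
\end{proposition}
\begin{proof}
Take a maximal set of points any two of which differ in at least $2k/5$ coordinates. Their distances satisfy $\|c_i-c_j\|_p\ge\|c_i-c_j\|_1\ge4$. By maximality, the Hamming balls of radius $2k/5$ around them cover $\{-5,5\}^k$. By Hoeffding's inequality, each ball contains at most an $e^{-k/50}$ fraction of this set.
\end{proof}

\section{Brouwer Fixed Point Communication Problems}\label{sec:problems}

\begin{definition}[Brouwer Problems \cite{RW16,GKP19}]
Player $A$ gets a $\lambda_A$-Lipschitz function $f_A$ and player $B$ gets a $\lambda_B$-Lipschitz function $f_B$, both with respect to $\|\cdot\|_p$. They must output an $\eps$-approximate fixed point of $f$, that is, a point $\xi\in[0,1]^n$ with $\|f(\xi)-\xi\|_p\le\eps$, where $f$ is as follows.
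\begin{itemize}
\item In $\Comp_{p,n,\eps,\lambda_A,\lambda_B}$, $f=f_B\circ f_A$, with $f_A:[0,1]^n\to[0,1]^m$, $f_B:[0,1]^m\to[0,1]^n$, and $m=O(n)$.
\item In $\Mean_{p,n,\eps,\lambda_A,\lambda_B}$, $f=\frac12(f_A+f_B)$, with $f_A,f_B:[0,1]^n\to[0,1]^n$.
\item In $\Concat_{p,n,\eps,\lambda_A,\lambda_B}$, $f=(f_A,f_B)$, with $f_A,f_B:[0,1]^n\to[0,1]^{n/2}$.
\end{itemize}
\end{definition}

The next proposition shows that it suffices to treat the mean. Its first reduction is a rescaled form of one in \cite[Section 4]{GKP19}.

\begin{proposition}\label{prop:mean}
For $\lambda\ge1$, both $\CC(\Comp_{p,n,\eps,\lambda,\lambda})$ with $m=2n$ and $\CC(\Concat_{p,2n,\eps,\lambda,\lambda})$ are at least $\CC(\Mean_{p,n,\eps,\lambda,\lambda})$.
\end{proposition}
\begin{proof}
Let $G_A,G_B$ be an instance of the Mean Brouwer problem. For composition, take
\[f_A(\xi)=(\xi,G_A(\xi)),\qquad f_B(\xi,\eta)=\tfrac12(\eta+G_B(\xi)).\]
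Both functions are $\lambda$-Lipschitz by \eqref{eq:norms}, and $f_B\circ f_A=\frac12(G_A+G_B)$.

For concatenation, take $f_A(\xi,\eta)=G_A(\frac{\xi+\eta}2)$ and $f_B(\xi,\eta)=G_B(\frac{\xi+\eta}2)$. By \eqref{eq:norms}, these are $\lambda$-Lipschitz, and if $(\xi,\eta)$ is an $\eps$-approximate fixed point of $(f_A,f_B)$, then $\frac{\xi+\eta}2$ is one of $\frac12(G_A+G_B)$.
\end{proof}

\section{Missing Pigeon Problem}\label{sec:pigeon}

The \emph{pigeons} are $0,1,\dots,N$ and the \emph{holes} are $1,\dots,N$. A \emph{matching} is a set of pairs (pigeon, hole) in which no pigeon and no hole occurs twice.

\begin{definition}[Missing Pigeon Problem ($\Pigeon_N$)]
Player $A$ gets a matching $M_A$ and player $B$ gets a matching $M_B$, which may have pairs in common. They are promised that $M_A\cup M_B$ is a matching in which every hole occurs. They must output the unique pigeon $i^*$ that does not occur in it.
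\end{definition}

\begin{lemma}\label{lem:pigeon}
$\CC(\Pigeon_N)=\Omega(N)$.
\end{lemma}
\begin{proof}
We use a protocol for $\Pigeon_N$ to decide whether $X,Y\subseteq[N]$ are disjoint. The players publicly draw a uniformly random permutation $\pi$ of $\{0,\dots,N\}$ and run the protocol, with independent randomness, on
\[M_A=\{(\pi(j),j): j\in[N]\setminus X\},\qquad M_B=\{(\pi(j),j): j\in[N]\setminus Y\}.\]
They stop it if it exceeds its cost, and they accept if it outputs $\pi(0)$. If $X\cap Y=\emptyset$, then the promise holds with $i^*=\pi(0)$, so they accept with probability at least $2/3$. If some $j$ lies in $X\cap Y$, then exchanging the values $\pi(0)$ and $\pi(j)$ preserves the distribution of $\pi$ and changes neither $M_A$ nor $M_B$. The output is therefore as likely to equal $\pi(j)$ as $\pi(0)$, so they accept with probability at most $1/2$. A constant number of independent repetitions tells the two cases apart, and Theorem~\ref{thm:disj} applies.
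\end{proof}

\section{Lower Bound on Brouwer Problems}\label{sec:lowerbound}

In this section we reduce the Missing Pigeon problem to the Mean Brouwer problem. Let $c_0,\dots,c_N$ be given by Proposition~\ref{prop:code}. We work in the box $K=[-5,5]^{2k+2}$ and move to the unit cube at the end. A point of $K$ is written as
\[z=(x,y,u,h)=(q,h),\qquad x,y\in[-5,5]^k,\quad u,h\in[-5,5],\quad q=(x,y,u),\]
and $h$ is called its \emph{height}. We use the norms $\|q\|=\max\{\|x\|_p,\|y\|_p,|u|\}$ and $\|z\|=\max\{\|q\|,|h|\}$.

\subsection{From Matchings to Functions}

An \emph{arc} is a triple $a=(i,j,\sigma)$ consisting of a pigeon, a hole, and a sign $\sigma=\pm1$. The arcs of a matching $M$ are
\[\A(M)=\{(i,j,+1):(i,j)\in M\}\ \cup\ \{(j,j,-1):j\in[N]\}.\]
Two distinct arcs of $\A(M)$ with the same sign share neither their pigeon nor their hole.

Let $t=t(h)$ equal $0$ for $h\le-1$, equal $1$ for $h\ge1$, and be linear in between. Let
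\[g_i(u,h)=3-|u|-|h|\quad(i\ne0),\qquad\qquad g_0(u,h)=3-|u|-\max\{h,0\}.\]
The \emph{direction} and the \emph{weight} of the arc $a=(i,j,\sigma)$ at $z$ are
\begin{align*}
D_a(z)&=\big((1-t)\,c_i-x,\ \ t\,c_j-y,\ \ g_i(u,h)\big),\\
\rho_a(z)&=\max\big\{0,\ 1-\max\{\|D_a(z)\|,\,-\sigma u\}\big\}.
\end{align*}
The arc is \emph{active} at $z$ if $\rho_a(z)>0$, that is, if $\|D_a(z)\|<1$ and $\sigma u>-1$. Finally, with $\tau=1/100$ and $o=(c_0,0,3)$, the \emph{displacement} of $M$ is
\begin{equation}\label{eq:disp}
\Delta_M(z)=\big(\tau^2(o-q),\ -\tau(h+5)\big)+\sum_{a\in\A(M)}\rho_a(z)\,\big(D_a(z),\,1\big).
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.36,font=\small]
\draw[gray] (-5,-5) rectangle (5,5);
\draw[very thick,blue] (0,-3)--(3,0)--(0,3);
\draw[thick,dashed] (0,3)--(-3,0)--(0,-3);
\node[above] at (0,3) {holes};
\node[below] at (0,-3) {pigeons $i\neq0$};
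\begin{scope}[xshift=14cm]
\draw[gray] (-5,-5) rectangle (5,5);
\draw[very thick,blue] (3,-5)--(3,0)--(0,3);
\node[above] at (0,3) {holes};
\fill (3,-5) circle (0.2);
\node[above left] at (3,-5) {pigeon $0$};
\end{scope}
\end{tikzpicture}
\caption{The curves $\{D_a=0,\ \sigma u\ge0\}$ in the $(u,h)$-plane, for $i\ne0$ (left) and $i=0$ (right). Arcs of sign $+1$ are solid and arcs of sign $-1$ are dashed.}
\label{fig:arcs}
\end{figure}

Before the proofs, we describe the picture behind \eqref{eq:disp}. The arc $a$ stands for the curve in Figure~\ref{fig:arcs}, along which $(x,y)$ changes from $(c_i,0)$ at the bottom to $(0,c_j)$ at the top. When all holes are filled, these curves join into closed loops and one path, which starts at $(o,-5)$ and ends at the leftover pigeon. The height is pushed up near the curves and down far from them. Above the floor, it can therefore rest only on the rim of the tube around a curve. On the rim the other coordinates move, because $D_a\ne0$ there, except at the place where the path ends.

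The following three facts are immediate from the definitions. For the third, note that an active arc has $g_i(u,h)<1$.
\begin{itemize}
\item[(F1)] If $h\le-1$, then $D_a(z)=(c_i-x,\,-y,\,g_i(u,h))$, which depends on $a$ only through its pigeon.
\item[(F2)] If $h\ge1$, then $D_a(z)=(-x,\,c_j-y,\,3-|u|-h)$, which depends on $a$ only through its hole.
\item[(F3)] If $a$ is active at $z$ and $|u|<1$, then either $h>1$, or $h<-1$ and $i\ne0$.
\end{itemize}

\begin{lemma}\label{lem:agree}
Let $M$ be a matching and $z\in K$. At most two arcs of $\A(M)$ are active at $z$, and all active arcs have the same direction at $z$.
\end{lemma}
\begin{proof}
Let $a=(i,j,\sigma)$ and $a'=(i',j',\sigma')$ be active. Then $\|D_a(z)-D_{a'}(z)\|<2$, so $(1-t)\|c_i-c_{i'}\|_p<2$ and $t\|c_j-c_{j'}\|_p<2$. Distinct codewords are at distance at least $4$, so $i=i'$ if $h\le0$, and $j=j'$ if $h\ge0$. If $\sigma=\sigma'$, this forces $a=a'$. If $\sigma\ne\sigma'$, then $|u|<1$, so $|h|>1$ by (F3), and $D_a(z)=D_{a'}(z)$ by (F1) or (F2).
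\end{proof}

\begin{lemma}\label{lem:valid}
For every matching $M$, the function $F_M(z)=z+\frac14\Delta_M(z)$ is $51$-Lipschitz and maps $K$ to $K$.
\end{lemma}
\begin{proof}
The functions $D_a$ and $\rho_a$ are $4$-Lipschitz on $K$, and they satisfy $\|D_a\|\le10$ and $0\le\rho_a\le1$. Hence each summand $\rho_a\cdot(D_a,1)$ is $44$-Lipschitz. By Lemma~\ref{lem:agree}, at most four summands contribute to a difference $\Delta_M(z)-\Delta_M(z')$. So $\Delta_M$ has Lipschitz constant at most $4\cdot44+\tau<200$.

Next, $\Delta_M(z)$ is a nonnegative combination of the vectors $(o-q,0)$, $(0,-5-h)$, and $(D_a(z),1)$ for active $a$, with coefficients summing to at most $\tau^2+\tau+2<4$. By convexity, it suffices to check that adding any one of these vectors to $z$ gives a point of $K$. This is clear for the first two. For an active arc we get $((1-t)c_i,\,tc_j,\,u+g_i,\,h+1)$, which lies in $K$ because $|g_i|<1$ forces $|u|<4$ and $h<4$.
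\end{proof}

\subsection{Approximate Fixed Points}

\begin{lemma}\label{lem:fixed}
Let $(M_A,M_B)$ be an instance of $\Pigeon_N$ with answer $i^*$. If $z\in K$ satisfies $\|\frac12(\Delta_{M_A}(z)+\Delta_{M_B}(z))\|\le\tau^2/2$, then $\|x-c_{i^*}\|_p\le1/2$.
\end{lemma}
\begin{proof}
Let $M=M_A\cup M_B$. From now on all arcs are taken from $\A(M)=\A(M_A)\cup\A(M_B)$ and evaluated at $z$. The mean of the two displacements is given by \eqref{eq:disp} for $M$, with each summand multiplied by a factor $\mu_a\in\{\frac12,1\}$. Put $R=\sum_a\mu_a\rho_a$. Let $D$ be the common direction of the active arcs (Lemma~\ref{lem:agree}), or let $D=o-q$ if no arc is active. The hypothesis says that
\begin{align}
\|R\,D+\tau^2(o-q)\|&\le\tau^2/2,\label{eq:q}\\
|R-\tau(h+5)|&\le\tau^2/2.\label{eq:h}
\end{align}
By \eqref{eq:h} we have $R\le10\tau+\tau^2/2<1/4$, so every arc has $\rho_a<1/2$. In other words,
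\begin{equation}\label{eq:core}
\text{no arc $a=(i,j,\sigma)$ has both $\|D_a\|\le1/2$ and $\sigma u\ge-1/2$.}
\end{equation}

\smallskip\noindent\emph{Case 1: $h\le-4$.}
Here $g_i\le-1$ for all $i\ne0$, so an active arc must have the form $(0,j,+1)$. By (F1), an arc of this form has direction $o-q$ whenever $u\ge0$. If it is active, then $3-|u|<1$ and $u>-1$, so $u>2$. Thus $D=o-q$ whether or not an arc is active, and \eqref{eq:q} gives $\|o-q\|\le1/2$. In particular $u>0$, so an arc $(0,j,+1)$ would violate \eqref{eq:core}. Hence pigeon $0$ is unmatched, so $i^*=0$, and $\|x-c_0\|_p\le\|o-q\|\le1/2$.

\smallskip\noindent\emph{Case 2: $h>-4$.}
By \eqref{eq:h} we have $R>\tau/2$, so some arc $a=(i,j,\sigma)$ is active. Since $\|o-q\|\le10$, inequality \eqref{eq:q} gives
\[\|D_a\|\le\frac{10\tau^2+\tau^2/2}{\tau/2}=21\tau<\frac12.\]
By \eqref{eq:core}, it follows that $-1<\sigma u<-1/2$. Then $(-\sigma)u>0$, so by \eqref{eq:core} again, no arc of sign $-\sigma$ has direction $D_a$.

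The hole $j$ belongs to an arc of each sign, since every hole occurs in $M$. So (F2) rules out $h>1$, and (F3) leaves $h<-1$ and $i\ne0$. Now (F1) shows that the pigeon $i$ cannot belong to an arc of each sign. As $(i,i,-1)$ is an arc, $i$ is unmatched. Hence $i=i^*$, and $\|x-c_{i^*}\|_p\le\|D_a\|<1/2$ by (F1).
\end{proof}

\subsection{Proof of the Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
Given $\lambda>1$, put $\theta=\min\{1,(\lambda-1)/400\}$ and $\eps=10^{-7}\theta$. Let $n$ be large and $k=\lfloor n/4\rfloor$, so that $N=2^{\Omega(n)}$. By Proposition~\ref{prop:mean} and Lemma~\ref{lem:pigeon}, it suffices to show that
\[\CC(\Mean_{p,n,\eps,\lambda,\lambda})\ge\CC(\Pigeon_N).\]

We pass between $K$ and the unit cube by two affine maps. The map $\Enc:K\to[0,1]^n$ writes down $x$, $y$, $k$ copies of $u$, $k$ copies of $h$, and $n-4k$ zeros, and then rescales $[-5,5]$ to $[0,1]$. The map $\Dec:[0,1]^n\to K$ undoes the rescaling and returns the first two blocks of $k$ coordinates, followed by the averages of the next two blocks. Then $\Dec\circ\Enc$ is the identity and $\Enc$ is $\frac1{10}$-Lipschitz. The map $\Dec$ is $70$-Lipschitz, because the norm of a block is at most $(n/k)^{1/p}\le7$ times the norm of the whole vector.

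For a matching $M$, define $G_M:[0,1]^n\to[0,1]^n$ by
\[G_M(\xi)=(1-\theta)\,\xi+\theta\cdot\Enc\big(F_M(\Dec(\xi))\big).\]
By Lemma~\ref{lem:valid}, its Lipschitz constant is at most $1+7\cdot51\,\theta\le\lambda$.

On input $(M_A,M_B)$, the players form $G_{M_A}$ and $G_{M_B}$ without communicating. They run the protocol for the Mean Brouwer problem to find an $\eps$-approximate fixed point $\xi$ of $G=\frac12(G_{M_A}+G_{M_B})$. Let $z=(x,y,u,h)=\Dec(\xi)$. Since $\Dec$ is affine,
\[\frac\theta4\left\|\frac{\Delta_{M_A}(z)+\Delta_{M_B}(z)}2\right\|=\|\Dec(G(\xi))-\Dec(\xi)\|\le70\eps\le\frac\theta4\cdot\frac{\tau^2}2.\]
By Lemma~\ref{lem:fixed}, $\|x-c_{i^*}\|_p\le1/2$. So $c_{i^*}$ is the codeword nearest to $x$, and a player who knows $\xi$ can output $i^*$.
\end{proof}

\section{Conclusion}

We obtained the exponential lower bound of \cite{GKP19} for the Composition, Mean, and Concatenation Brouwer problems directly from set disjointness, for all $\ell_p$ norms at once. The code and the discretization in the imitation game lose a polynomial factor, so for Nash equilibria this route does not reach the nearly quadratic bound of \cite{GR18}.

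\begin{open}
Can the $N^{2-o(1)}$ lower bound for approximate Nash equilibria of $N\times N$ games be derived from the Missing Pigeon problem?
\end{open}

\end{document}
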